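\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\erfc}{\mathop{\rm erfc}\nolimits}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\prf}{\smallskip\noindent\emph{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Proof of stability of two-dimensional vortex solitons in dipolar
Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that singly charged vortex solitons of the two-dimensional (2D)
Gross-Pitaevskii equation with dipole-dipole interactions and no in-plane
trap are linearly stable once the number of atoms is large enough. The proof
covers all azimuthal harmonics and both signs of the contact interaction, and
puts no upper limit on the dipolar strength. For the full nonlinear equation
we prove orbital stability for all times under perturbations with a discrete
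rotational symmetry, which include those that split the ring. An arbitrary
perturbation of size $d$ stays of order $d$ for times of order $1/d$.
\end{abstract}

\maketitle

\section{Introduction}

Dipolar Bose-Einstein condensates (BECs) have been available since the
condensation of chromium \cite{Cr}. Their long-range interaction can be tuned,
even in sign \cite{Tune}, and can hold a 2D condensate together without a trap
in the plane \cite{Pedri}.

Self-trapped vortices tend to break into fragments. For focusing power
nonlinearities this instability has been proved at large charge
\cite{Mizumachi}. Computations show that it can be suppressed by nonlocality
\cite{Yakimenko,Briedis}, by competing local nonlinearities \cite{Pego}, and,
in rotating Bose stars, by strong repulsion \cite{Dmitriev}. For trapped
vortices, too, spectral stability away from the linear limit has been studied
mainly by computation \cite{Kollar}. For self-bound vortices in related models
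there are proofs of existence and of stability under axially symmetric
perturbations \cite{Arora}, but such perturbations cannot split the ring.

Lashkin \cite{Lashkin} found vortex solitons in the 2D dipolar model of
Ref.~\cite{Pedri} with attractive contact interaction. At the ratio $\beta=2$
of dipolar to contact interaction, they survived in simulations up to
$t\sim10^3$ when the norm exceeded about $45$. He pointed out that this is not
a proof of stability. He also concluded that stable solitons require
$\beta\lesssim2.1$. Later work treated three-dimensional vortices by
variational approximations, numerical spectra and simulations
\cite{Lashkin3,Tikhonenkov}. We know of no analytical proof of stability
against nonaxisymmetric perturbations for a localized vortex soliton, in this
or any other translation-invariant nonlinear Schr\"odinger equation.

In this paper we give such a proof at large norm. It applies to every
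$\beta>1$ for attractive contact interaction, so the upper limit on $\beta$
does not hold for vortices. It also applies to every $\beta<-1/2$ for repulsive
contact interaction. The main difficulty is the first azimuthal harmonic. It
contains both the translations of the soliton and the precession of its core,
and for trapped vortices the precession is known to carry negative energy
\cite{Fetter}. We show that the energy of this harmonic becomes positive in a
suitably rotating frame once the center of mass is fixed.

\section{Model and basic equations}

In the normalization of Ref.~\cite{Lashkin}, the condensate obeys
\begin{equation}\label{gp}
i\partial_t\psi=-\Delta\psi+\bar g\psi\{|\psi|^2+\beta R*|\psi|^2\},\qquad
\hat R(k)=2-3\sqrt\pi\,ke^{k^2}\erfc(k),
\end{equation}
with $\bar g=-1$ or $+1$ for attractive or repulsive contact interaction. The
formula $\int_0^\infty e^{-\kappa^2}(k^2+\kappa^2)^{-1}d\kappa
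=(\pi/2k)e^{k^2}\erfc(k)$ gives $\hat R=3\hat G-1$, where
\begin{equation}\label{G}
\hat G(k)=\int_0^\infty\frac{d\nu(\kappa)}{k^2+\kappa^2},\qquad
d\nu=\frac{2}{\sqrt\pi}\kappa^2e^{-\kappa^2}d\kappa .
\end{equation}
Writing $G\rho=G*\rho$, we have
\begin{equation}\label{nls}
i\partial_t\psi=-\Delta\psi+(K|\psi|^2)\psi,\qquad K=a-bG,\qquad
a=\bar g(1-\beta),\quad b=-3\bar g\beta .
\end{equation}
We assume $0<a<b$, that is, $\beta>1$ for $\bar g=-1$ and $\beta<-1/2$ for
$\bar g=1$. About $\nu$ we use only that it is a finite positive measure on
$(0,\infty)$ with $\hat G(0)=1$. The results therefore also hold for the
diffusive response $(1-\Delta)^{-1}$ of nonlinear optics.

Below, $(r,\theta)$ are polar coordinates and a prime means $\partial_r$.
Integrals without a differential are over the plane, and $\|\cdot\|$ and
$\ip\cdot\cdot$ refer to $L^2(\mathbb R^2)$. The constants $c,C>0$, and those
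implied by $\lesssim$, depend only on $a,b,\nu$ unless stated otherwise.

By Eq.~(\ref{G}), $G$ is a positive superposition of the kernels
$K_0(\kappa r)/2\pi$. Hence it is positive and strictly decreasing, and
\begin{equation}\label{Gprop}
G\in L^1\cap L^2,\qquad \nabla G\in L^{3/2},\qquad k^2\hat G\le C,\qquad
\|\Delta G\rho\|_\infty\lesssim\|\rho\|_\infty .
\end{equation}
On functions $g(r)e^{il\theta}$ it acts as
$G_l=\int(-\Delta_r+l^2/r^2+\kappa^2)^{-1}d\nu$, where
$\Delta_r=\partial_r^2+r^{-1}\partial_r$. Each $G_l$ has a strictly positive
kernel, and its quadratic form strictly decreases with $l\ge0$. We set
$K_l=a-bG_l$ (Bessel functions $K_l$ will not appear again).

Equation (\ref{nls}) conserves the norm $N=\|\psi\|^2$, the momentum, and the
energy
\[
E=\|\nabla\psi\|^2+e(|\psi|^2),\qquad e(\rho)=\tfrac12\ip\rho{K\rho}.
\]
Since $\ip\rho{G\rho}\le\|G\|\,\|\rho\|\,\|\rho\|_1$, we have
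$e(|\psi|^2)\ge-CN^2$. The standard local theory \cite{Cazenave} then gives
global solutions in $H^1$; see also Ref.~\cite{Bao}.

By a \emph{vortex soliton} we mean any minimizer $\varphi=f(r)e^{i\theta}$,
$f\ge0$, of $E$ among functions of this angular dependence with norm $N$. Then
$e^{-i\mu t}\varphi$ solves Eq.~(\ref{nls}) for some $\mu$, and
\begin{equation}\label{stat}
h_1f=0,\qquad h_j=-\Delta_r+\frac{j^2}{r^2}+V,\qquad V=a(f^2-n),\qquad
an=\mu+bGf^2 .
\end{equation}
Linearizing $\psi=e^{-i\mu t}(\varphi+w)$ gives
\begin{equation}\label{lin}
i\partial_tw=\mathcal Hw\equiv(-\Delta+V)w+2\varphi K\,{\rm Re}(\bar\varphi w).
\end{equation}

\stm{Theorem 1.} \emph{Let $0<a<b$. There is $N_*$ such that vortex solitons
exist for all $N\ge N_*$, and each of them is linearly stable. Namely, for
every $H^1$ solution of Eq.~(\ref{lin}) there are $\alpha\in\mathbb R$ and
$\mathbf v\in\mathbb R^2$ such that}
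\[
\|w(t)-t(i\alpha\varphi+\mathbf v\cdot\nabla\varphi)\|_{H^1}
\le C_N\|w(0)\|_{H^1}\qquad\mbox{\emph{for all }}t\in\mathbb R .
\]

The subtracted terms are a frequency shift and a uniform drift, which the
symmetries make unavoidable. In particular, the spectrum of the linearization
is purely imaginary.

\stm{Theorem 2.} \emph{Let $\varphi$ be as in Theorem 1, and let $\psi$ solve
Eq.~(\ref{nls}) with $d=\|\psi(0)-\varphi\|_{H^1}$ sufficiently small. Then}
\[
\inf_{\gamma,\mathbf x_0}\|\psi(t)-e^{i\gamma}\varphi(\cdot-\mathbf x_0)\|_{H^1}
\le C_Nd
\]
\emph{for $|t|\le1/(C_Nd)$. If $e^{-i\theta}\psi(0)$ is invariant under
rotation by $2\pi/m$ for some integer $m\ge2$, this holds for all $t$.}

\section{Vortex profile at large norm}

At large $N$ the density approaches a Thomas-Fermi (TF) profile. Such limits
are known for Choquard equations with local repulsion \cite{Liu}. The
Perron-Frobenius argument for uniqueness of the profile comes from
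Refs.~\cite{Burger,Kaib}, and its use harmonic by harmonic follows
Ref.~\cite{Lenzmann}. For radial $\sigma$ we put $M_0\sigma=\int\sigma$,
$M_1\sigma=\int r\sigma$, and $M_l\sigma=0$ for $l\ge2$.

\stm{Lemma 1.} \emph{The infimum $e_0$ of $e$ over radial $\rho\ge0$ with
$\int\rho=1$ is negative. It is attained at a unique $\rho_0$, and minimizing
sequences converge to $\rho_0$ in $L^2$. One has $\rho_0=(n_0)_+$, where
$an_0=2e_0+bG\rho_0$. Moreover $n_0'<0$ for $r>0$, and $n_0(r_0)=0$ for some
$r_0>0$. For radial $\sigma$ supported in $D=\{r<r_0\}$ and all $l\ge0$,}
\begin{equation}\label{tf}
\ip\sigma{K_l\sigma}\ge c\|\sigma\|^2-C|M_l\sigma|^2 .
\end{equation}

\prf Widely spread densities have $e<0$, because $b\hat G(0)>a$. A minimizing
sequence $\rho_j$ is bounded in $L^2$. The $G\rho_j$ are thus radial and
bounded in $H^2$, so a subsequence converges uniformly. The weak limit $\rho_0$
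has mass $M\le1$ and satisfies $M^2e_0\le e(\rho_0)\le e_0$. Hence $M=1$ and
the convergence is strong.

By the strict Riesz rearrangement inequality \cite{Lieb}, $\rho_0$ is
nonincreasing. The Euler-Lagrange equation is $\rho_0=(n_0)_+$; integrating it
against $\rho_0$ identifies the multiplier as $2e_0<0$. So the support is a
disk $D$, $\rho_0\in H^1$, and $an_0'=bG_1\rho_0'<0$.

Thus $-\rho_0'$ is a positive eigenfunction of the compact operator $G_1$
restricted to $D$. Its eigenvalue $a/b$ is therefore the largest one and is
simple. The largest eigenvalue strictly increases with the radius of the disk.
This determines $r_0$, and then $\rho_0$.

On $D$ the operator $K_l$ is $a$ minus a compact operator, and $K_l\ge K_2$ for
$l\ge2$. So it suffices to show that $\ip\sigma{K_l\sigma}>0$ when $l=0,1,2$,
$\sigma\ne0$ and $M_l\sigma=0$. For $l=1$ this holds because
$M_1\rho_0'=-2\neq0$. For $l=2$ it holds because $G_2<G_1$.

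For $l=0$ the form is nonnegative by minimality. If it vanishes at a real
$\sigma$, then $K\sigma$ is constant on $D$. The constant is zero, since
$\ip{\rho_0}{K\sigma}=2e_0\int\sigma=0$. Hence $a\sigma=bG\sigma$ on $D$, and
\[
a\int_D\sigma'n_0'=b\int\nabla G\sigma\cdot\nabla\rho_0
=-a\int_D\sigma\Delta n_0
=a\int_D\sigma'n_0'-2\pi ar_0\sigma(r_0)n_0'(r_0).
\]
So $\sigma(r_0)=0$, and differentiation gives $K_1\sigma'=0$ on $D$. Then
$\sigma$ is a multiple of $\rho_0$, and it vanishes because $\int\sigma=0$.\eop

Trial functions $\sqrt N g(r)e^{i\theta}$ with $g\in C_c^\infty(0,\infty)$ show
that $\inf E=N^2(e_0+o(1))$, which is negative for large $N$. Minimizing
sequences are bounded in $H^1$ and, by radial symmetry of the modulus, compact
in $L^4$. No norm is lost in the limit, since
$E(\lambda\varphi)\le\lambda^4E(\varphi)<E(\varphi)$ for $\lambda>1$ and
$E(\varphi)<0$. Vortex solitons therefore exist.

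For any choice of these minimizers, $f^2/N$ is a minimizing sequence for $e$,
and $\|\nabla\varphi\|^2=o(N^2)$. Hence $f^2/N\to\rho_0$ in $L^2$ and
$\mu/N\to2e_0<0$. It follows that $n/N\to n_0$ uniformly, and that $\varphi$ is
smooth and decays exponentially. Also, $f/r$ is a positive radial solution of
$\Delta g=Vg$ in $\mathbb R^4$.

From now on $N$ is large, and we write
\[
z=f'/f,\qquad \varepsilon=(a\max n)^{-1/2}\asymp N^{-1/2},\qquad
r_c=2.3\,\varepsilon,\qquad r_1=r_0/5 .
\]
We shall often use the ground-state representation
\begin{equation}\label{gs}
\ip{fg}{h_jfg}=\int f^2\Big(|g'|^2+\frac{j^2-1}{r^2}|g|^2\Big).
\end{equation}
It holds for $j\ge1$, and also for $j=0$ if $g$ vanishes near the origin. In
particular, $h_1\ge0$ and its kernel is spanned by $f$.

\stm{Lemma 2.} \emph{The profile has the following properties.}

(a) \emph{$f^2\le\max n$, $n/N\to n_0$ in $C^1$, $|n'|/r+|n''|\lesssim N$, and
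$\|n'''\|\lesssim\sqrt N\|f'\|$.}

(b) \emph{For fixed $\delta>0$, $\sup f$ and $\|rf\|$ over $r>r_0+\delta$ tend
to zero.}

(c) \emph{On $[r_c,2r_1]$ one has $f^2\gtrsim N$ and $ar^2f^2\ge1.8$.}

(d) \emph{$|z-1/r|\lesssim\sqrt N$ everywhere, and
$f\asymp\sqrt N\,r/\varepsilon$ for $r\le2r_c$.}

(e) \emph{$\|f'\|^2+\|f/r\|^2+\|f^2-n_+\|^2\lesssim N\ln N$.}

\prf (a) The first claim follows from Eq.~(\ref{stat}) at the maximum of $f$.
Then $f^2/N\to\rho_0$ in $L^3$, and the other claims follow from
Eq.~(\ref{Gprop}) and radial symmetry.

(b) For $r\ge r_0+\delta/2$ we have $V\ge c_\delta N$. By the maximum
principle, $f\lesssim\sqrt N\exp[-\sqrt{c_\delta N}(r-r_0-\delta/2)]$ there.

(c) The Bessel function $J_1$ has its first maximum at $j'=1.841\ldots$ and its
first positive zero at $j''=3.831\ldots<2.1j'$. Fix $r$ and let $k=j'/r$. Let
$\tau$ be the largest number with $\tau J_1(kx)\le f(x)$ on $[0,j''/k]$. After
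division by $x$, the two sides are radial functions in $\mathbb R^4$ that touch
at some $\tilde x\in[0,j''/k)$. Comparing their Laplacians gives
$V(\tilde x)\ge-k^2$. Since $f(r)\ge\tau J_1(j')\ge f(\tilde x)$, we obtain
\[
ar^2f(r)^2\ge ar^2\min_{[0,2.1r]}n-3.4 .
\]
For $r\le2r_1$ the minimum is $\gtrsim N$. This proves (c) when $r/\varepsilon$
exceeds a large constant. For bounded $r/\varepsilon$ the right side equals
$(r/\varepsilon)^2-3.4-o(1)$, and $2.3^2-3.4>1.8$.

(d) Since $|V|\lesssim N$, we may apply the Harnack inequality and the interior
gradient estimate to $f/r$ on balls in $\mathbb R^4$ of radius comparable to
$\varepsilon$. Then use (a) and (c) at $r=r_c$.

(e) Let
$\mathcal F(g)=\int[g'^2+g^2/r^2+\frac a2(g^2-n_+)^2+an_-g^2]$. Then
\[
\mathcal F(g)-\mathcal F(f)=\ip g{h_1g}+\tfrac a2\|g^2-f^2\|^2\ge0 .
\]
Take $g=\min(1,r/\varepsilon)\,n_+(1+n_+)^{-1/2}$. The disk $r<\varepsilon$
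contributes $O(N)$ to $\mathcal F(g)$. Outside it,
$|g^2-n_+|\le1$ and $\int g^2/r^2\lesssim N\ln N$. Finally,
$\int_{n>0}n'^2/(1+n)\lesssim N\ln N$, because $n\gtrsim N$ on $[0,r_0/2]$,
while $n$ is monotone on $[r_0/2,r_0+1]$ and negative beyond.\eop

The next lemma controls perturbations at the edge of the cloud. It makes an
analysis of the TF boundary layer unnecessary.

\stm{Lemma 3.} \emph{For radial $u$ with $fu\in H^1(r>r_c)$, and with all
integrals over $r>r_c$,}
\begin{equation}\label{hardy}
\int f^2|u|^2\lesssim N^{-1/2}\int(f^2|u'|^2+f^4|u|^2),\qquad
\int f^2|u|^2\lesssim\int f^2\Big(|u'|^2+\frac{|u|^2}{r^2}\Big).
\end{equation}
\emph{If $fue^{i\theta}\in H^1(\mathbb R^2)$, both inequalities also hold on
the whole plane.}

\prf If $u$ is supported in $r>r_0+1$, where $V\gtrsim N$, then Eq.~(\ref{gs})
gives $\int f^2|u'|^2\gtrsim N\int f^2|u|^2$. With a fixed cutoff, this yields
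the second inequality. If $u$ is supported in $[r_c,2r_1]$, then
$\int f^4|u|^2\gtrsim N\int f^2|u|^2$ by Lemma 2(c).

Now let $u$ be supported in $[r_1,r_0+2]$. Differentiating the Riccati equation
$z'+z^2+z/r-1/r^2=V$ gives
\[
\mathcal Dz=2r^{-3}+an',\qquad
\mathcal D=-\partial_r^2-(2z+1/r)\partial_r+r^{-2}+2af^2 .
\]
On this interval $-n'\gtrsim N$. By Lemma 2(d), $g=C\sqrt N-z$ satisfies
$g\asymp\sqrt N$ if $C$ is large. Therefore
$\mathcal Dg\gtrsim N\gtrsim\sqrt N\,g$. Multiplying by $f^2|u|^2/g$ and
integrating by parts, we find
\[
\int f^2\big(|u'|^2+|u|^2/r^2+2af^2|u|^2\big)\gtrsim\sqrt N\int f^2|u|^2 .
\]
A fixed partition of unity joins the three regions. Its error and the $1/r^2$
term are $O(\int f^2|u|^2)$ and are absorbed. This proves the first inequality.

The second inequality extends trivially to the core $r<r_c$. For the first,
Lemma 2(d) and the Poincar\'e inequality in $\mathbb R^4$ give
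\[
\int_{r<r_c}f^2|u|^2\lesssim\varepsilon^2\int_{r<2r_c}f^2|u'|^2
+\int_{r_c<r<2r_c}f^2|u|^2 .
\]
\eop

\stm{Lemma 4.} \emph{There is $\delta\in(0,r_1)$, independent of $N$, such that
for all $l\ge0$ and $\sigma=fs$ with radial $s\in L^2$,}
\begin{equation}\label{gard}
\ip\sigma{K_l\sigma}-0.9\,a\int_{r<\delta}|\sigma|^2
\ge c\|\sigma\|^2-C|M_l\sigma|^2-\|s\|^2 .
\end{equation}

\prf Write $\sigma=\sigma_1+\sigma_2+\sigma_3$, with $\sigma_1$ supported in
$\delta<r<r_0$, $\sigma_3$ in $r>r_0+\delta$, and $\sigma_2$ in the remaining
set. That set has area $O(\delta)$, so
$\|G_l\sigma_2\|+|M_l\sigma_2|\lesssim\delta^{1/2}\|\sigma_2\|$. The left side
of Eq.~(\ref{gard}) is thus at least
\[
\ip{\sigma_1}{K_l\sigma_1}+0.1\,a\|\sigma_2\|^2
-C\delta^{1/2}\|\sigma\|^2-C\|\sigma_3\|\,\|\sigma\| .
\]
Apply Eq.~(\ref{tf}) to $\sigma_1$ and fix $\delta$ small. By Lemma 2(b),
$\|\sigma_3\|+|M_l\sigma_3|=o(1)\|s\|$ as $N\to\infty$, which completes the
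proof.\eop

\section{Stability analysis}

We expand the perturbation as
\[
w=e^{i\theta}\Big[\xi+i\eta+\sum_{l\ge1}
\big(A_le^{il\theta}+\bar B_le^{-il\theta}\big)\Big],
\]
with real radial $\xi,\eta$. Dropping the index $l$, we write $W=(A,B)=f(p,q)$,
$s=A+B$ and $\sigma=fs$. Equation (\ref{lin}) splits into
\begin{gather*}
\partial_t\xi=h_1\eta,\qquad\partial_t\eta=-L_+\xi,\qquad L_+=h_1+2fK_0f,\\
iJ\partial_tW=\mathcal L_lW\equiv(h_{l+1}A+fK_l\sigma,\ h_{l-1}B+fK_l\sigma),
\qquad J={\rm diag}(1,-1).
\end{gather*}
The second-order part of $E-\mu N$ is $Q(w)=\sum_{l\ge0}Q_l$, where
$Q_0=\ip\xi{L_+\xi}+\ip\eta{h_1\eta}$ and
\[
Q_l(W)=\ip A{h_{l+1}A}+\ip B{h_{l-1}B}+\ip\sigma{K_l\sigma},\qquad l\ge1 .
\]
The linear flow conserves each $Q_l$. For each $l\ge1$ it also conserves
$S(W)=\ip W{JW}$. Since $Q(w)\ge\|\nabla w\|^2-CN\|w\|^2$, the lower bounds in
$L^2$ obtained below imply lower bounds in $H^1$, with constants depending on
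$N$.

\subsection{Harmonics $l\ne1$}

Let $l\ge2$. As for the Ginzburg-Landau vortex \cite{Mironescu}, the
centrifugal terms have a favorable sign. By Eq.~(\ref{gs}),
\[
Q_l=I+\ip\sigma{K_l\sigma},\qquad
I=\int f^2\Big[|p'|^2+|q'|^2+\frac{(l^2+2l)|p|^2+(l^2-2l)|q|^2}{r^2}\Big].
\]
Lemma 3 gives $\|s\|^2\lesssim N^{-1/2}(I+\|\sigma\|^2)$ and
$\|A\|^2\lesssim I$. Lemma 4 then gives, uniformly in $l$,
\begin{equation}\label{high}
Q_l(W)\gtrsim I+\|\sigma\|^2\gtrsim\|W\|^2,\qquad l\ge2 .
\end{equation}
The same argument with $s=\xi$ gives
\begin{equation}\label{zero}
\ip\xi{L_+\xi}\gtrsim\|\xi\|^2\qquad\mbox{if }\ip f\xi=0 .
\end{equation}
The essential spectrum of $h_1$ starts at $|\mu|>0$. Hence
$\ip\eta{h_1\eta}\ge c_N\|\eta\|^2$ on any closed hyperplane that does not
contain $f$, with $c_N$ depending on the hyperplane.

\subsection{The harmonic $l=1$}

Translations and Galilean boosts correspond to
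\[
T=\tfrac12(f'-f/r,\ f'+f/r),\qquad\Gamma=(rf,-rf),\qquad
\mathcal L_1T=0,\qquad\mathcal L_1\Gamma=-4JT .
\]
The center of mass and the momentum of the perturbation are measured by
$X(W)=\ip\Gamma{JW}=M_1\sigma$ and $P(W)=\ip T{JW}$. We write $Q_1(\cdot,\cdot)$
and $S(\cdot,\cdot)$ for the associated sesquilinear forms. The central
estimate is the following.

\stm{Proposition.} \emph{Let $\Omega=N^{1/8}$. If $X(W)=0$, then}
\begin{equation}\label{one}
Q_1(W)-\Omega S(W)\gtrsim\|W\|^2 .
\end{equation}

Rotation is the familiar way to stabilize the core of a trapped vortex
\cite{Fetter}. Here it is applied to one harmonic only: without a trap, a
rotating frame makes the energy of high harmonics unbounded below.

To prove the Proposition we separate the displacement of the core from the rest
of the perturbation. Call $W$ \emph{pinned} if $B(r_c)=0$, and for such $W$
define
\[
\|W\|_*^2=\int f^2\Big(|p'|^2+\frac{|p|^2}{r^2}\Big)+\int_{r<r_c}|B'|^2
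+\int_{r>r_c}f^2\Big(|q'|^2+\frac{|q|^2}{r^2}\Big)+\|\sigma\|^2 .
\]
In the core, $\int_{r<r_c}|W|^2\lesssim\varepsilon^2\|W\|_*^2$ by the
Poincar\'e inequality. Together with Lemma 3 and
$|S(W)|\le\|A+B\|\,\|A-B\|$, this gives
\begin{equation}\label{star}
\|W\|\lesssim\|W\|_*,\qquad\|s\|\lesssim N^{-1/4}\|W\|_*,\qquad
|S(W)|\lesssim N^{-1/4}\|W\|_*^2 .
\end{equation}

\stm{Lemma 5.} \emph{For pinned $W$, one has
$Q_1(W)\ge c\|W\|_*^2-C|X(W)|^2$.}

\prf Since $B(r_c)=0$, Eq.~(\ref{gs}) applies to the part of $B$ outside the
core. Thus
\[
Q_1=\int f^2\Big(|p'|^2+\frac{3|p|^2}{r^2}\Big)
+\int_{r<r_c}(|B'|^2+V|B|^2)
+\int_{r>r_c}f^2\Big(|q'|^2-\frac{|q|^2}{r^2}\Big)+\ip\sigma{K_1\sigma}.
\]
We have $V\ge-\varepsilon^{-2}$, and the first Dirichlet eigenvalue of the core
is $(2.404\ldots/2.3)^2\varepsilon^{-2}$. So the second integral is at least
$0.08\int_{r<r_c}|B'|^2$.

For $r_c<r<\delta$ we borrow $0.9\,a|\sigma|^2$ from the last term. By Lemma
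2(c), the terms without derivatives are then at least $f^2/r^2$ times
\[
3|p|^2-|q|^2+1.62\,|p+q|^2 .
\]
This form has determinant $0.24$ and is positive definite. For $r>\delta$ we
use $3|p|^2-|q|^2\ge\frac13(|p|^2+|q|^2)-3|p+q|^2$, at the cost of
$3\delta^{-2}\|s\|^2$. Lemma 4 now gives
$Q_1\ge c\|W\|_*^2-C|X|^2-C\|s\|^2$. The last term is absorbed by
Eq.~(\ref{star}).\eop

Next we build a mode that moves the core and leaves the bulk density in place.
Fix a smooth cutoff $\chi$, equal to $1$ on $[0,r_1]$ and supported in
$[0,2r_1)$. On $r\le2r_1$, where $n\asymp N$, put
\[
y=\frac{n'}{2n},\qquad F=\frac{f^2}n-1,\qquad U=T-\frac{fy}2(1,1),\qquad
T_c=\chi U .
\]
The density perturbation carried by $U$ is $\sigma_U=f^2(z-y)=nF'/2$. Let
$\Lambda=N^{1/2}\ln N$.

\stm{Lemma 6.} \emph{For all pinned $W$,}
\begin{gather}
\|T_c\|+|X(T_c)|\lesssim\Lambda,\qquad|Q_1(T_c)|\lesssim\Lambda^2,\qquad
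|Q_1(T_c,W)|\lesssim\Lambda\|W\|_*,\label{Tc1}\\
S(T_c)=-\pi n(0)+O(\Lambda),\qquad
|S(T_c,W)|\lesssim N^{-1/4}\Lambda\|W\|_* .\label{Tc2}
\end{gather}

\prf In this proof, norms of $U$, $F$, $y$ and $Z$ are taken over $r<2r_1$. By
Lemma 2(a,e),
\begin{equation}\label{small}
|y'|+|y|/r+|F|\lesssim1,\qquad
\|U\|+\|nF\|+\|fy''\|\lesssim(N\ln N)^{1/2}.
\end{equation}

\emph{Nonlocal terms.} The density carried by $T_c$ is
$\sigma_c=\frac12(\chi nF)'-\frac12(\chi n)'F$. For radial $g$ we have
$\|G_1^{1/2}g'\|\lesssim\|g\|$, because $k^2\hat G\le C$. Hence
$\|G_1^{1/2}\sigma_c\|\lesssim\|nF\|\lesssim\Lambda$. So the terms of $Q_1$
that contain $G_1$ obey Eq.~(\ref{Tc1}). An integration by parts likewise gives
$|X(T_c)|=|\int r\sigma_c|\lesssim\Lambda$.

\emph{Local terms.} Let $\mathcal L^0$ be $\mathcal L_1$ with $K_1$ replaced by
$a$. From $\mathcal L_1T=0$ and $an'=2bG_1(ff')$ we get
$\mathcal L^0T=afny\,(1,1)$. Therefore
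\[
\mathcal L^0U=-afnFy\,(1,1)+Z,\qquad Z=-\tfrac12\big(h_2(fy),\,h_0(fy)\big).
\]
Here $h_j(fy)=-fy''-(2f'+f/r)y'+(j^2-1)fy/r^2$, so $\|Z\|\lesssim\Lambda$.
Moving the cutoff through the Laplacian gives
\[
\ip{\mathcal L^0T_c}W=-a\int\chi nFy\,\sigma+\ip{\chi Z}W
+\int U\cdot(2\chi'W'+W\Delta\chi).
\]
The first two terms are $O(\Lambda\|W\|_*)$. The third is supported in
$[r_1,2r_1]$. There $W'=f(p',q')+f'(p,q)$, and
$|p|+|q|\lesssim N^{-1/2}\|W\|_*$ by the one-dimensional Sobolev inequality.
The third term is thus bounded by a constant times
\[
\|U\|\big(1+N^{-1/2}\|f'\|\big)\|W\|_*\lesssim\Lambda\|W\|_* .
\]
For the diagonal term we have
\[
\ip{\mathcal L^0T_c}{T_c}
=-\frac a4\int\chi^2n^2y\,(F^2)'+\ip Z{\chi^2U}+\int\chi'^2|U|^2 .
\]
After an integration by parts, the first integral is $O(\|nF\|^2)$ by
Eq.~(\ref{small}). This proves Eq.~(\ref{Tc1}).

\emph{The form $S$.} The components of $U$ have sum $\sigma_U/f$ and difference
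$-f/r$. Using $F(0)=-1$ and $|(\chi^2n)'|\lesssim Nr$, we find
\[
S(T_c)=-\pi\int_0^\infty\chi^2nF'\,dr
=-\pi n(0)+\pi\int_0^\infty(\chi^2n)'F\,dr=-\pi n(0)+O(\Lambda).
\]
With $v=p-q$,
\[
2S(T_c,W)=\int\chi\sigma_Uv-\int\chi\frac fr\,s .
\]
The last integral is $O(N^{-1/4}\Lambda\|W\|_*)$ by Lemma 2(e) and
Eq.~(\ref{star}). The core contributes $O(\varepsilon\|U\|\,\|W\|_*)$ to the
first integral. On $r_c<r<2r_1$, Lemma 2(c) gives
$\|v'\|+\|v/r\|\lesssim N^{-1/2}\|W\|_*$. The Sobolev inequality on
$[r_c,2r_c]$ gives the same bound for $|v(r_c)|$. Integrating by parts,
\[
\Big|\int_{r>r_c}\chi nF'v\Big|
\lesssim\big(\varepsilon N+\|nF\|\big)N^{-1/2}\|W\|_*\lesssim\ln N\,\|W\|_* .
\]
This proves Eq.~(\ref{Tc2}).\eop

\noindent\emph{Proof of the Proposition.} The mode $T_c$ is not pinned. If it
were, Lemma 5 and Eq.~(\ref{Tc1}) would give $\|T_c\|_*\lesssim\Lambda$.
Equation (\ref{star}) would then give $S(T_c)=o(N)$, contrary to
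Eq.~(\ref{Tc2}).

Hence every $W$ can be written as $\lambda T_c+\tilde W$ with $\tilde W$
pinned. If $X(W)=0$, then $|X(\tilde W)|\lesssim\Lambda|\lambda|$. Lemmas 5 and
6 and Eq.~(\ref{star}) give
\[
Q_1(W)-\Omega S(W)\ge c\|\tilde W\|_*^2+c\,\Omega N|\lambda|^2
-C\Big[\Lambda^2|\lambda|^2
+(1+\Omega N^{-1/4})\Lambda|\lambda|\,\|\tilde W\|_*
+\Omega N^{-1/4}\|\tilde W\|_*^2\Big].
\]
For $\Omega=N^{1/8}$ we have $\Omega N^{-1/4}\to0$ and $\Lambda^2=o(\Omega N)$.
The bracket is therefore absorbed by the first two terms. These dominate
$\|\tilde W\|^2+\Lambda^2|\lambda|^2\gtrsim\|W\|^2$.\eop

\subsection{Linear and nonlinear evolution}

From here on constants may depend on $N$. The passage from coercivity to
stability follows Weinstein \cite{Weinstein}.

\medskip\noindent\emph{Proof of Theorem 1.} The harmonics $l\ge2$ stay bounded,
uniformly in $l$, by Eq.~(\ref{high}).

For $l=1$ we have $dX/dt=4iP$ and $dP/dt=0$. Also $X(T)=P(\Gamma)=-N$ and
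$X(\Gamma)=P(T)=0$. The space is thus the direct sum of two invariant
subspaces, $\{X=P=0\}$ and ${\rm span}\{T,\Gamma\}$. On the first, the flow is
bounded by Eq.~(\ref{one}), since $Q_1-\Omega S$ is conserved. On the second,
the solutions are combinations of $T$ and $\Gamma+4itT$. Complex multiples of
$T$ correspond to $w=\mathbf v\cdot\nabla\varphi$.

For $l=0$, note that $\ip f{L_+f}=4e(f^2)<0$. With Eq.~(\ref{zero}), this shows
that $L_+$ has one negative eigenvalue and no kernel. Its essential spectrum is
positive, so $Y=L_+^{-1}f$ exists. We have $\ip fY\ne0$, since otherwise
$\ip Y{L_+Y}=0$ would contradict Eq.~(\ref{zero}). The subspace
$\{\ip f\xi=\ip Y\eta=0\}$ is invariant, and $Q_0$ is coercive on it. A
complement evolves as the span of the solutions $(\xi,\eta)=(0,f)$ and
$(Y,-tf)$. Summing over $l$ proves the theorem.\eop

\noindent\emph{Proof of Theorem 2.} A Galilean boost of size $O(d)$ makes the
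momentum zero. It changes the distance to the orbit of $\varphi$ by $O(d)$, so
we may assume that the momentum vanishes. In the symmetric case it vanishes
already.

While $\psi$ is close to the orbit, the implicit function theorem gives
\[
\psi=e^{i\gamma(t)}(\varphi+w)(\cdot-\mathbf x_0(t)),\qquad
\ip f\eta=0,\qquad X(W_1)=0,
\]
because $X(T)\ne0$. Let $\omega(t)=\|w(t)\|_{H^1}$. Conservation of the norm,
of the momentum and of $E-\mu N$ gives
\[
|\ip f\xi|\lesssim d+\omega^2,\qquad|P(W_1)|\lesssim\omega^2,\qquad
Q(w)\lesssim d^2+\omega^3 .
\]
Equations (\ref{high}), (\ref{zero}) and (\ref{one}) then imply, for small
$\omega$,
\begin{equation}\label{boot}
\omega^2\lesssim d^2+|S(W_1)| .
\end{equation}
In the symmetric case only multiples of $m$ occur among the harmonics. Then
$\mathbf x_0=0$ and $W_1=0$, and $\omega\lesssim d$ for all $t$ by continuity.

In general,
\[
i\partial_tw=\mathcal Hw+(\dot\gamma+\mu)(\varphi+w)
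+i\dot{\mathbf x}_0\cdot\nabla(\varphi+w)+O_{L^2}(\omega^2).
\]
Differentiating the orthogonality conditions gives
$|\dot\gamma+\mu|+|\dot{\mathbf x}_0|\lesssim\omega$. Now consider
$dS(W_1)/dt$. The term $\mathcal Hw$ does not contribute, and $\varphi$ has no
$l=1$ component. The term $\dot{\mathbf x}_0\cdot\nabla\varphi$ contributes
$O(|\dot{\mathbf x}_0|\,|P(W_1)|)$. All other terms are cubic. Hence
$|dS(W_1)/dt|\lesssim\omega^3$, and Eq.~(\ref{boot}) becomes
\[
\omega(t)^2\lesssim d^2+\Big|\int_0^t\omega^3\,dt'\Big| .
\]
By continuity, $\omega\lesssim d$ for $|t|\le1/(C_Nd)$.\eop

The results have three limitations. First, $N_*$ comes from a compactness
argument, so we do not locate the threshold observed in Ref.~\cite{Lashkin}.
Second, we do not claim orbital stability for all times without symmetry. It
may fail, because a negative-energy mode can grow slowly by radiating through
nonlinear resonances \cite{Cuccagna}. Third, the theorems concern the 2D
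equation (\ref{gp}), which describes a real condensate only while the
transverse motion remains frozen.

\section{Conclusion}

We have proved that singly charged vortex solitons in the 2D dipolar model are
linearly stable at all sufficiently large norms. This holds for every $\beta>1$
with attractive contact interaction and every $\beta<-1/2$ with repulsive
contact interaction. Nonlinear stability holds for all times under symmetric
perturbations, and for times inversely proportional to the size of a general
perturbation. The splitting modes are stabilized by the rigidity of the TF
profile. The displacement of the core cannot grow at the linear level, because
a rotation frequency separates it from the other modes of the first harmonic.
Corresponding proofs for higher charges, multipoles and azimuthons remain open.

\end{document}
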